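\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{definitionalpha}[theoremalpha]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{theorem}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CCC}{\mathcal{C}}
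\newcommand{\WWW}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\conngon}{\textnormal{conn.\,gon}}
\newcommand{\pconngon}{p\text{-}\conngon}

\begin{document}

\title[Connecting gonality]{Connecting Gonality and the Theorem of Koll\'ar--Miyaoka--Mori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Koll\'ar, Miyaoka and Mori, rational curves through two general points of a smooth projective variety give rise to rational curves through arbitrarily many. We prove a counterpart for curves of any gonality $k\ge 2$. If $2k-1$ general points of $X$ lie on an irreducible curve of gonality $\le k$, then so do any number of general points, and $X$ is dominated by a covering of degree $\le k$ of a rationally connected variety. Chen, Lazarsfeld and Moretti had obtained this conclusion from $k\cdot \dim X$ points. Our bound is independent of the dimension. It is optimal for $k=2$, and optimal up to a constant factor for every $k$. It comes from a structure theorem for arbitrary covering families of $k$-gonal curves, whose proof uses a multiplicative form of Mumford's trace.
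\end{abstract}

\maketitle

\setlength{\parskip}{.13in minus .03in}

\section*{Introduction}

The aim of this paper is to show that the number of points needed to test whether a variety is connected by curves of given gonality does not depend on the variety.

Let $X$ be a smooth complex projective variety of dimension $n$. Koll\'ar, Miyaoka and Mori \cite{KMM} proved that if two general points of $X$ lie on a rational curve, then so does every finite set of points. Here two points are enough however large $n$ may be. Chen, Lazarsfeld and Moretti \cite{CLM} recently took up the corresponding question for curves of higher gonality. They define $\pconngon(X)$ to be the least gonality of an irreducible curve through $p$ general points of $X$. This is a bounded non-decreasing function of $p$, and its final value is governed by the following condition.

\begin{definitionalpha}\label{Def.kRC}
A variety $X$ is \textit{$k$-rationally connected} if there is a diagram of varieties and dominant rational maps
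\[
\xymatrix@C=3em@R=2em{Y \ar@{-->}[r]^{\sigma}\ar@{-->}[d]_{\tau} & X\\ R}
\]
in which $R$ is rationally connected and $\tau$ is generically finite of degree $\le k$.
\end{definitionalpha}

\noi Specifically, it is shown in \cite[Theorem C and Corollary D]{CLM} that
\begin{equation}\label{CLM.Implication}
X \text{ is $k$-rationally connected} \ \Longrightarrow \ \pconngon(X)\le k \ \text{ for all } p, \tag{$\dagger$}
\end{equation}
and that conversely $X$ is $k$-rationally connected as soon as $\pconngon(X)\le k$ for some $p\ge kn$.

In contrast with the theorem of Koll\'ar--Miyaoka--Mori, this criterion calls for more and more points as the dimension grows. Our main result removes the dimension from the statement.

\begin{theoremalpha}\label{Main.Thm}
Fix $k\ge 2$. If $2k-1$ general points of $X$ lie on an irreducible curve of gonality $\le k$, then $X$ is $k$-rationally connected. In particular, any number of general points of $X$ then lie on such a curve.
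\end{theoremalpha}

\noi No hypothesis is placed on $X$. For example, if three general points of a variety of any dimension lie on a hyperelliptic curve, then the variety is dominated by a double cover of a rationally connected one. Abelian surfaces show that two points would not do (Example \ref{Abelian.Ex}).

Theorem \ref{Main.Thm} is a consequence of a general description of the ways in which $k$-gonal curves can move. The members of a covering family of rational curves lie in the fibres of the MRC fibration, and just one fibre passes through a general point. For higher gonality the picture is the same, up to a number of parameters that depends only on $k$.

\begin{theoremalpha}\label{Structure.Thm}
Fix $k\ge 2$, and let $\{C_t\}_{t\in S}$ be a family of irreducible curves of gonality $\le k$ covering $X$. Then there is a family $\{W_b\}_{b\in B}$ of closed subsets of $X$, of some pure codimension $c\ge 0$, with the following properties.
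\begin{enumerate}
\item[$($i$)$.] Every irreducible component of $W_b$ is $k$-rationally connected.
\vspace{4pt}
\item[$($ii$)$.] A general curve $C_t$ is contained in one of the $W_b$.
\vspace{4pt}
\item[$($iii$)$.] $\dim B\le c+2k-3$.
\end{enumerate}
\end{theoremalpha}

\noi In other words, the $W_b$ through a general point of $X$ depend on at most $2k-3$ parameters. A dimension count then gives information for every $p\ge 2$.

\begin{corollaryalpha}\label{Codim.Cor}
If $\pconngon(X)\le k$ with $p,k\ge 2$, then $X$ is swept out by $k$-rationally connected subvarieties of codimension
\[
c\ \le\ \frac{2k-3}{p-1}.
\]
\end{corollaryalpha}

\noi So already two points yield the conclusion of Theorem \ref{Main.Thm} up to bounded codimension. The theorem itself is the case $p=2k-1$.

As in \cite{CLM}, we study the subvariety of the symmetric product $X^{(k)}$ swept out by the divisors in the pencils on the curves $C_t$. The number $kn$ enters there as the dimension of $X^{(k)}$. The new point is that when $X$ is not uniruled, these divisors break up into pieces that move in a far smaller family.

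\begin{theoremalpha}\label{Cycle.Thm}
Assume that $X$ is not uniruled and that $n\ge 2$. Let
\[
\sigma:Y\lra X, \qquad \tau:Y\lra Z
\]
be surjective morphisms of smooth projective varieties, with $\tau$ generically finite. Suppose that $Z$ is covered by a family of rational curves along which the zero-cycle $\sigma_*\tau^*(z)$ is not constant. Then $\tau$ factors as
\[
Y\dra Y_1\dra Z,
\]
where the first map has some degree $k_1\ge 2$, and the images in $X$ of its general fibres sweep out a subvariety of $X^{(k_1)}$ of dimension at most
\[
n+2k_1-3 .
\]
\end{theoremalpha}

\noi Here $X$ need not carry any holomorphic forms. The proof rests on the observation that a certain power of the trace of a local $n$-form is multiplicative in the sheets of $\tau$. It therefore defines a global tensor on $Z$, twisted by the norm of $K_X$. Theorem \ref{Structure.Thm} follows by applying Theorem \ref{Cycle.Thm} and the MRC fibration in turn.

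Finally, we observe that the number of points in Theorem \ref{Main.Thm} has to grow linearly with $k$.

\begin{propositionalpha}\label{Hypersurface.Prop}
Let $X\subseteq\PP^{n+1}$ be a very general hypersurface of dimension $n\ge2$ and degree $d\ge 3n$. Then
\[
\pconngon(X)\le d-2 \ \text{ for } p\le n, \qquad \pconngon(X)= d-1 \ \text{ for } p\ge n+1 .
\]
\end{propositionalpha}

\noi Taking $d=k+2$, one sees that $\lfloor (k+2)/3\rfloor$ points do not suffice in Theorem \ref{Main.Thm} when $k\ge4$. In this range of degrees the proposition also confirms the value predicted in \cite[Remark 3.2]{CLM}. We do not determine the exact threshold for $k\ge 3$. Nor do we settle the stronger question of whether the final value of $\pconngon(X)$ is bounded in terms of its value at $p=2$ (Problem \ref{Two.Point.Problem}).

Apart from \cite{CLM}, the closest earlier work concerns surfaces. Flamini, Knutsen and Pacienza \cite{FKP} and Knutsen \cite{Knutsen} studied large families of hyperelliptic curves on a surface with $p_g>0$ by means of rational surfaces in its symmetric square. Ciliberto and Knutsen \cite{CK} found $2k-2$ as the expected dimension of a family of $k$-gonal curves of large genus on a $K3$ surface. The trace of a differential form on a family of zero-cycles goes back to Mumford \cite{Mumford}, and for $n=2$ our tensor is the top power of his two-form. The Kodaira dimension of symmetric products was computed by Arapura and Archava \cite{AA}, and the positivity of their subvarieties was studied by Cadorel, Campana and Rousseau \cite{CCR}. When canonical forms are available, the vanishing of their traces puts linear spaces in special position, and Bastianelli and Picoco \cite{BP} bound the span of such spaces. The linear algebra in \S 1 plays a similar role here. It has a counterpart over finite fields in the theory of linear sets \cite{CMP}. The proof of Proposition \ref{Hypersurface.Prop} follows the methods of \cite{BCD,BDELU,BCFS}.

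The paper is arranged as follows. The linear algebra occupies \S 1, and Theorem \ref{Cycle.Thm} is proved in \S 2. In \S 3 we deduce the results on connecting gonality. Examples and open problems appear in \S 4.

\subsection*{Notation and Conventions.}
(1). All varieties are complex and irreducible. A variety is called rationally connected or uniruled if a smooth projective model of it is. A point is rationally connected and is not uniruled. The gonality of a curve is that of its smooth model.

\noi (2). A \textit{covering} is a dominant generically finite rational map between varieties. Definition \ref{Def.kRC} is birational in nature, and any variety dominated by a $k$-rationally connected variety is again $k$-rationally connected.

\noi (3). We use the following facts about rational curves. A general member $g:\PP^1\to Z$ of a covering family on a smooth projective variety is free, i.e.\ $g^*T_Z$ is globally generated \cite[II.3]{Kollar}. Every variety has an MRC fibration, whose general fibres are rationally connected \cite[IV.5]{Kollar}. By Graber--Harris--Starr \cite{GHS}, the base of this fibration is not uniruled, and a fibration with rationally connected base and general fibre has rationally connected total space. By \cite{BDPP}, the canonical bundle of a smooth projective variety that is not uniruled is pseudo-effective.

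\section{Linear algebra over a field extension}

This section contains the algebraic statement that produces the factorization in Theorem \ref{Cycle.Thm}. The main result is Proposition \ref{Dichotomy.Prop}.

Fix a finite extension $F\subseteq K$ of fields of characteristic zero. Let $M$ be a finite-dimensional vector space over $K$, and let
\[
V\ \subseteq\ M
\]
be a subspace over $F$. For an intermediate field $F\subseteq L\subseteq K$ we write $LV$ for the $L$-span of $V$. We start by describing how $V$ meets the $K$-line through one of its general elements.

\begin{lemma}\label{Terracini.Lemma}
There is a non-empty Zariski-open subset $V^\circ\subseteq V$ such that for $v\in V^\circ$ and $\lambda\in K$,
\[
\lambda v\in V \ \Longrightarrow \ \lambda V\ \subseteq\ V+Kv .
\]
\end{lemma}

\begin{proof}
This is the classical computation of the tangent space to a determinantal variety. For $v\in V$ consider the $F$-linear map
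\[
\phi_v:K\lra M/V, \qquad \lambda\longmapsto \lambda v ,
\]
and let $V^\circ$ be the set on which $\phi_v$ attains its maximal rank $r$. Fix $v\in V^\circ$, $\lambda\in\ker\phi_v$ and $w\in V$. We have to show that $\phi_w(\lambda)$ lies in the image of $\phi_v$.

Suppose that it does not, and choose $\mu_1,\ldots,\mu_r\in K$ such that the $\phi_v(\mu_i)$ form a basis of this image. Then the vectors
\[
\phi_{v+tw}(\mu_1),\ \ldots,\ \phi_{v+tw}(\mu_r),\ \phi_w(\lambda)
\]
are independent for $t=0$, and hence for all but finitely many $t\in F$. But $\phi_{v+tw}(\lambda)=t\,\phi_w(\lambda)$. So $\phi_{v+tw}$ has rank $>r$ for some $t$, a contradiction.
\end{proof}

\begin{proposition}\label{Dichotomy.Prop}
Assume that $KV=M$ and that $\dim_KM=n\ge2$. Then at least one of the following holds.
\begin{enumerate}
\item[$($i$)$.] There are vectors $v_1,\ldots,v_{n-2}\in V$, linearly independent over $K$, such that
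\[
V+Kv_1+\ldots+Kv_{n-2}\ =\ M .
\]
\item[$($ii$)$.] There is an intermediate field $F\subseteq K'\subsetneq K$ such that
\[
\dim_{K'}K'V\ \le\ n+2\,[K:K']-3 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The plan is to project $n-2$ times from a general element of $V$. Put $M_0=M$ and $V_0=V$. For $1\le j\le n-2$ we choose a non-zero vector $\bar v_j\in V_{j-1}$, set
\[
M_j\ =\ M_{j-1}/K\bar v_j ,
\]
and let $V_j\subseteq M_j$ be the image of $V_{j-1}$. We require that for \textit{every} intermediate field $L$, the vector $\bar v_j$ lie in the open set $(LV_{j-1})^\circ$ obtained by applying Lemma \ref{Terracini.Lemma} to the extension $L\subseteq K$.

Such a choice is possible. In fact $V_{j-1}\otimes_FL$ maps onto $LV_{j-1}$. So for a given $L$ the requirement is met wherever a certain non-zero polynomial, with coefficients in $K$, in the $F$-coordinates of $V_{j-1}$ does not vanish. There are only finitely many $L$, and $F$ is infinite.

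Now $M_{n-2}$ has dimension $2$ over $K$, and it is spanned by $V_{n-2}$. Define
\[
K'\ =\ \big\{\lambda\in K\ \big|\ \lambda V_{n-2}\subseteq V_{n-2}\big\}.
\]
This is an $F$-subalgebra of $K$, and hence a field. If $K'=K$, then $V_{n-2}=M_{n-2}$, and (i) holds for any lifts $v_j\in V$ of the $\bar v_j$. So assume that $K'\ne K$. Then $V_{n-2}$ is a proper $K'$-subspace of $M_{n-2}$, and therefore
\begin{equation}\label{Rank.Two.Eqn}
\dim_{K'}V_{n-2}\ \le\ 2\,[K:K']-1 .
\end{equation}

We claim that each of the surjections $K'V_{j-1}\to K'V_j$ has kernel $K'\bar v_j$. An element of the kernel has the form $\lambda\bar v_j$ with $\lambda\in K$. By the choice of $\bar v_j$,
\[
\lambda\cdot K'V_{j-1}\ \subseteq\ K'V_{j-1}+K\bar v_j .
\]
Projecting to $M_{n-2}$, we find that $\lambda V_{n-2}\subseteq K'V_{n-2}=V_{n-2}$. Thus $\lambda\in K'$, as claimed. It follows that
\[
\dim_{K'}K'V\ =\ (n-2)+\dim_{K'}V_{n-2},
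\]
and \eqref{Rank.Two.Eqn} gives (ii).
\end{proof}

\section{Families of zero-cycles}

We prove Theorem \ref{Cycle.Thm} in this section. Throughout we consider a diagram
\begin{equation}\label{Cycle.Diagram}
\vcenter{\hbox{$
\xymatrix{Y \ar[r]^{\sigma}\ar[d]_{\tau} & X\\ Z}
$}}
\end{equation}
of surjective morphisms between smooth projective varieties, where $\dim X=n\ge2$ and $\tau$ is generically finite of degree $k$. It determines a rational map
\[
\gamma:Z\dra X^{(k)}, \qquad z\longmapsto\sigma_*\tau^*(z).
\]

We begin by relating \eqref{Cycle.Diagram} to the previous section. On an analytic neighborhood of a general point $z\in Z$, the local sections of $\tau$ followed by $\sigma$ give $k$ submersions $\sigma_1,\ldots,\sigma_k$ to $X$. Put $x_i=\sigma_i(z)$. Over the open set where $\tau$ is finite and \'etale, the derivative of $\sigma$ defines a homomorphism
\[
\delta:T_Z\lra\tau_*\sigma^*T_X ,
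\]
whose fibre at $z$ is
\[
(d\sigma_1,\ldots,d\sigma_k):\ T_zZ\lra\bigoplus_{i=1}^kT_{x_i}X .
\]
Since $X^k\to X^{(k)}$ is finite, the generic rank of $\delta$ is the dimension of the image of $\gamma$.

Now pass to the generic point. Write
\[
F=\CC(Z), \qquad K=\CC(Y),
\]
let $M$ be the generic fibre of $\sigma^*T_X$, and let $V\subseteq M$ be the image of $\delta$. An intermediate field $K'$ corresponds to a factorization $Y\dra Y_1\dra Z$, in which the first map has degree $k_1=[K:K']$. At the generic point $T_{Y_1}$ is the pull-back of $T_Z$, so the analogue of $V$ for the covering $Y\dra Y_1$ is $K'V$. Consequently
\begin{equation}\label{Dictionary.Eqn}
\dim\ \textnormal{Im}\big(Y_1\dra X^{(k_1)}\big)\ =\ \dim_{K'}K'V .
\end{equation}
In particular $KV=M$. Alternative (ii) of Proposition \ref{Dichotomy.Prop} is thus exactly the conclusion of Theorem \ref{Cycle.Thm}, and our task is to rule out alternative (i).

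To this end we construct a tensor on $Z$. Fix a general point $z\in Z$, volume forms $\omega_i$ on the spaces $T_{x_i}X$, and a tuple $v=(v_1,\ldots,v_{n-2})$ of vectors in $T_zZ$. Contraction with $v$ gives two-forms
\[
\eta_i(v)\ =\ (\sigma_i^*\omega_i)(v_1,\ldots,v_{n-2},\,\cdot\,,\,\cdot\,)
\]
on $T_zZ$. If the vectors $d\sigma_i(v_1),\ldots,d\sigma_i(v_{n-2})$ are dependent, then $\eta_i(v)=0$. Otherwise $\eta_i(v)$ is the pull-back of a volume form on the two-dimensional quotient
\[
Q_i(v)\ =\ T_{x_i}X\,\big/\,\big\langle d\sigma_i(v_1),\ldots,d\sigma_i(v_{n-2})\big\rangle .
\]
In either case
\begin{equation}\label{Square.Zero.Eqn}
\eta_i(v)\wedge\eta_i(v)\ =\ 0 .
\end{equation}
The $2k$-form
\begin{equation}\label{Product.Eqn}
\eta_1(v)\wedge\ldots\wedge\eta_k(v)
\end{equation}
is a homogeneous polynomial of degree $k$ in each $v_j$. So it defines an element of the fibre at $z$ of the bundle
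\[
\big(\Sym^k\Omega^1_Z\big)^{\otimes(n-2)}\otimes\Omega_Z^{2k}\ \subseteq\ \big(\Omega^1_Z\big)^{\otimes kn}.
\]

The individual forms $\eta_i$ acquire poles along the branch divisor of $\tau$. The essential point is that their product does not.

\begin{lemma}\label{Tensor.Lemma}
Put $N=\OO_Z(\tau_*\sigma^*K_X)$. There is a homomorphism of sheaves
\[
\Phi:N\lra\big(\Omega^1_Z\big)^{\otimes kn}
\]
whose image at a general point is spanned by the tensor \eqref{Product.Eqn}.
\end{lemma}

\begin{proof}
Outside a subset of codimension $\ge2$ in $Z$ the morphism $\tau$ is finite, and hence flat. It is enough to define $\Phi$ on this open set, where $N$ is the norm of the line bundle $\sigma^*K_X$.

Any point of the open set has a neighborhood $U$ such that $\sigma^*K_X$ has a generator $s$ on $\tau^{-1}(U)$. Then $\Nm(s)$ generates $N$ on $U$. Via the map $\sigma^*K_X\to\Omega^n_Y$, the section $s$ determines a regular $n$-form $\omega$ on $\tau^{-1}(U)$. Its trace $\Tr(\omega)$ is a regular $n$-form on $U$.\footnote{This is standard. Over a general point of the branch divisor, each local piece of $\tau$ has the form $t=u^e$ in suitable coordinates, and the traces of $u^a$ and $u^a\,du$ are holomorphic for all $a\ge0$. One concludes by Hartogs' theorem.} We define $\Phi(\Nm(s))$ to be the regular tensor
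\[
v\ \longmapsto\ \frac1{k!}\,\Big(\Tr(\omega)(v_1,\ldots,v_{n-2},\,\cdot\,,\,\cdot\,)\Big)^{\wedge k}.
\]

At a general point $z$ one has $\Tr(\omega)=\sum\sigma_i^*\omega_i$, where $\omega_i$ is the value of $s$ on the $i$-th sheet. Two-forms commute, so it follows from \eqref{Square.Zero.Eqn} that
\[
\frac1{k!}\,\big(\eta_1(v)+\ldots+\eta_k(v)\big)^{\wedge k}\ =\ \eta_1(v)\wedge\ldots\wedge\eta_k(v).
\]
The right-hand side is linear in each $\omega_i$ separately. Hence multiplying $s$ by a unit $f$ multiplies our tensor by $\Nm(f)$. The local definitions therefore glue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cycle.Thm}]
By \eqref{Dictionary.Eqn} and Proposition \ref{Dichotomy.Prop}, it suffices to derive a contradiction from alternative (i). Assuming that it holds, specialize it to a general point $z\in Z$. We find a tuple $v$ of vectors in $T_zZ$ for which every $Q_i(v)$ has dimension two, and for which the map
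\begin{equation}\label{Surjection.Eqn}
T_zZ\lra\bigoplus_{i=1}^kQ_i(v)
\end{equation}
is surjective. These are open conditions, so they hold for general $v$.

Let $g:\PP^1\to Z$ be a general member of the given family of rational curves. We may take $z$ to be a general point on it. Let $u\in T_zZ$ be a tangent vector to the curve at $z$. As $\gamma\circ g$ is not constant, there is an index $i$ with $d\sigma_i(u)\ne0$. Since $d\sigma_i$ is surjective, for general $v$ the vectors $d\sigma_i(v_j)$ span a general subspace of codimension two in $T_{x_i}X$, and this does not contain $d\sigma_i(u)$. Thus $u$ has non-zero image under \eqref{Surjection.Eqn}.

Now \eqref{Product.Eqn} is the pull-back of a volume form under the surjection \eqref{Surjection.Eqn}. Its contraction with $u$ is therefore non-zero. So by contracting $g^*\Phi$ with the derivative of $g$ we obtain a non-zero homomorphism
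\[
g^*N\otimes T_{\PP^1}\lra g^*\big(\Omega^1_Z\big)^{\otimes(kn-1)} .
\]
The target is a direct sum of line bundles of degree $\le0$, because $g$ is free. Hence
\[
\deg g^*N\ \le\ -2 .
\]
On the other hand, $K_X$ is pseudo-effective since $X$ is not uniruled. The same is then true of $\sigma^*K_X$ and of its push-forward $N$. As $g$ moves in a covering family, this gives $\deg g^*N\ge0$, a contradiction.
\end{proof}

\begin{remark}[\textbf{The factorization is needed}]
The image of $\gamma$ itself can be much larger than the theorem might suggest. Let $X\to\PP^n$ be a double covering with $X$ not uniruled, and let $k=2\ell$. The pull-backs of zero-cycles of degree $\ell$ on $\PP^n$ form a unirational subvariety of $X^{(k)}$ of dimension $\ell n$. In this case Theorem \ref{Cycle.Thm} holds with $k_1=2$, and the pieces are the fibres of $X\to\PP^n$. \qed
\end{remark}

\section{Connecting gonality}

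We now turn to Theorems \ref{Main.Thm} and \ref{Structure.Thm}. The idea is to replace $X$ by the small subvariety of $X^{(k_1)}$ furnished by Theorem \ref{Cycle.Thm}. This lowers the degree of the pencils, at the cost of adding at most $2k_1-3$ to the dimension. The new variety may be uniruled, so we pass to its MRC quotient before repeating the process.

Two lemmas will allow us to carry $k$-rational connectedness back through these operations.

\begin{lemma}\label{Covering.Lemma}
Let $W'\dra W$ be a covering of degree $\le k_1$. If $W$ is $k_2$-rationally connected, then $W'$ is $k_1k_2$-rationally connected.
\end{lemma}

\begin{proof}
Choose $Y\dra W$ and $Y\dra R$ as in Definition \ref{Def.kRC}. After shrinking, we may suppose that $W'\to W$ is finite and \'etale, and that $Y\to W$ is a morphism. Let $Y'$ be an irreducible component of $Y\times_WW'$. It covers $Y$ with degree $\le k_1$, and hence covers $R$ with degree $\le k_1k_2$. Its image in $W'$ dominates $W$, and so is dense.
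\end{proof}

\begin{lemma}\label{Fibration.Lemma}
Let $W'\dra W$ be a dominant map whose general fibres are rationally connected. If $W$ is $k$-rationally connected, then so is $W'$.
\end{lemma}

\begin{proof}
Choose $Y\dra W$ and $\tau:Y\dra R$ as in Definition \ref{Def.kRC}. After modifying $W'$ birationally and shrinking, we may suppose that $R$ is smooth, that $\tau$ is finite and \'etale, and that
\[
P\ =\ W'\times_WY\lra Y
\]
is a smooth projective morphism with rationally connected fibres. Let $R'\to R$ be the Weil restriction of $P$ along $\tau$. This is a smooth projective morphism whose fibre over $r\in R$ is
\[
\prod_{\tau(y)=r}P_y .
\]
These fibres are rationally connected, and hence so is $R'$ by \cite{GHS}.

Put $Y'=R'\times_RY$. It is smooth over $Y$ with irreducible fibres, so it is irreducible, and it covers $R'$ with degree $\le k$. Projection to the factor indexed by $y$ defines a surjection $Y'\to P$, and $P$ dominates $W'$.
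\end{proof}

We now state Theorem \ref{Structure.Thm} in a form suited to induction. Define
\[
e(1)=0, \qquad e(k)=2k-3 \ \text{ for } k\ge2 .
\]

\begin{proposition}\label{Inductive.Prop}
Let $X$ be any variety. Consider dominant rational maps of varieties
\begin{equation}\label{Pencil.Diagram}
\vcenter{\hbox{$
\xymatrix{\CCC \ar@{-->}[r]^{f}\ar@{-->}[d]_{h} & X\\ S\times\PP^1}
$}}
\end{equation}
where $h$ is a covering of degree $k$, and the induced map $\pi:\CCC\dra S$ has irreducible general fibre $C_t$. Then there exist a dominant map $\alpha:S\dra B$ and a closed subvariety
\[
\WWW\ \subseteq\ B\times X
\]
such that:
\begin{enumerate}
\item[$($a$)$.] The image of $(\alpha\circ\pi,f):\CCC\dra B\times X$ lies in $\WWW$.
\vspace{4pt}
\item[$($b$)$.] For general $b\in B$, every irreducible component of the fibre $W_b$ is $k$-rationally connected.
\vspace{4pt}
\item[$($c$)$.] $\dim\WWW\le\dim X+e(k)$.
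\end{enumerate}
\end{proposition}

\noi Note that $f$ is allowed to contract the curves $C_t$. It follows from (a) that $\WWW$ dominates both $B$ and $X$. For general $b$, every component of $W_b$ has dimension $\dim\WWW-\dim B$, and it meets any dense open subset of $\WWW$ fixed in advance. In particular the statement depends only on the birational class of $X$.

\begin{proof}
We argue by induction on $k$.

\noi \textsc{Step 1}. We first reduce, for a given $k$, to the case in which $X$ is not uniruled. Choose smooth projective models on which the MRC fibration is a morphism
\[
m:X\lra\overline X ,
\]
and let $U\subseteq\overline X$ be a dense open set over which $m$ is smooth with rationally connected fibres. Suppose that $\alpha$ and $\overline\WWW\subseteq B\times\overline X$ satisfy the proposition for $m\circ f$. Take $\WWW\subseteq B\times X$ to be the closure of the inverse image of $\overline\WWW\cap(B\times U)$. Then $\WWW$ is irreducible, it satisfies (a), and
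\[
\dim\WWW-\dim X\ =\ \dim\overline\WWW-\dim\overline X .
\]
For general $b$, each component of $W_b$ maps onto a component of $\overline W_b$ with rationally connected general fibres. So (b) follows from Lemma \ref{Fibration.Lemma}.

From now on $X$ is smooth, projective and not uniruled, of dimension $n$.

\noi \textsc{Step 2}. We next dispose of two degenerate cases. Suppose that $f$ contracts the general curve $C_t$. This necessarily happens if $n=0$, and also if $k=1$, since then the $C_t$ are rational. As $C_t$ is irreducible, $f=\alpha\circ\pi$ for some $\alpha:S\dra X$. We take $B=X$, and let $\WWW$ be the diagonal. This starts the induction.

Suppose next that $n=1$ and that $f$ does not contract $C_t$. Then $X$ is dominated by $C_t$, which covers $\PP^1$ with degree $k$. We take $B$ to be a point and $\WWW=X$.

\noi \textsc{Step 3}. In the remaining case $n\ge2$, and $f$ is not constant on $C_t$. We apply Theorem \ref{Cycle.Thm} to smooth projective models $Y$ of $\CCC$ and $Z$ of $S\times\PP^1$, using the rational curves $\{t\}\times\PP^1$. This factors $h$ as
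\[
\CCC\dra\CCC_1\dra S\times\PP^1 ,
\]
where the two maps have degrees $k_1\ge2$ and $k_2=k/k_1$. Moreover, if $X_1$ denotes the closure of the image of the resulting map $f_1:\CCC_1\dra X^{(k_1)}$, then
\begin{equation}\label{Dim.X1.Eqn}
\dim X_1\ \le\ n+2k_1-3 .
\end{equation}

The general fibre of $\CCC_1\dra S$ is dominated by $C_t$, so it is irreducible. Since $k_2<k$, the induction hypothesis applies to $f_1:\CCC_1\dra X_1$. We obtain $\alpha:S\dra B$ and a subvariety $\WWW_1\subseteq B\times X_1$ containing the image of $\CCC_1$. The components of its general fibre over $B$ are $k_2$-rationally connected, and
\begin{equation}\label{Dim.W1.Eqn}
\dim\WWW_1\ \le\ \dim X_1+e(k_2).
\end{equation}

\noi \textsc{Step 4}. It remains to return from $X_1$ to $X$. Let
\[
I\ \subseteq\ X_1\times X
\]
be the closure of the image of $\CCC$. If $(\xi,x)\in I$, then $x$ lies in the support of the cycle $\xi$. Hence $I\to X_1$ is finite and surjective of degree $\le k_1$. Choose a dense open set $U_1\subseteq X_1$ over which it is \'etale.

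The inverse image in $B\times I$ of $\WWW_1\cap(B\times U_1)$ is finite and \'etale over the latter, and it contains the image of a dense open subset of $\CCC$. Let $\WWW'$ be an irreducible component containing this image. Thus $\WWW'\to\WWW_1$ is a covering, and its fibres have at most $k_1$ points. We define
\[
\WWW\ \subseteq\ B\times X
\]
to be the closure of the image of $\WWW'$. Then (a) holds by construction.

For (b), fix a general point $b\in B$. Every component of the fibre $W'_b$ has the same dimension as the fibre of $\WWW_1$ over $b$. So it covers a component of that fibre, with degree $\le k_1$, and it is $k$-rationally connected by Lemma \ref{Covering.Lemma}. The image of $\WWW'$ contains a dense open subset of $\WWW$, which meets every component of $W_b$. Hence every component of $W_b$ is dominated by a component of $W'_b$, and (b) follows.

Finally, \eqref{Dim.X1.Eqn} and \eqref{Dim.W1.Eqn} give
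\[
\dim\WWW\ \le\ \dim\WWW_1\ \le\ n+(2k_1-3)+e(k_2).
\]
If $k_2=1$, the right-hand side equals $n+2k-3$. If $k_2\ge2$, then $k_1+k_2\le k_1k_2=k$, and it is at most $n+2k-6$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Structure.Thm}]
Let $\pi:\CCC\to S$ be the family formed by the smooth models of the given curves, with its dominant map $f:\CCC\to X$. After a generically finite base change on $S$, pencils of minimal degree on the fibres fit together to a covering $\CCC\dra S\times\PP^1$ over $S$, of some degree $k'\le k$ (see Step 1 in the proof of \cite[Theorem C]{CLM}). Such a base change does not affect the statement.

Apply Proposition \ref{Inductive.Prop}, and shrink $B$ so that every fibre $W_b$ satisfies (b) and has the same pure dimension $n-c$. Assertions (i) and (ii) are then clear, while
\[
\dim B+(n-c)\ =\ \dim\WWW\ \le\ n+e(k')\ \le\ n+2k-3 . \qedhere
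\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Codim.Cor} and Theorem \ref{Main.Thm}]
Suppose that $\pconngon(X)\le k$. Then there is a family $\CCC\to S$ of curves of gonality $\le k$ whose $p$-fold fibre product over $S$ dominates $X^p$. Apply Theorem \ref{Structure.Thm} to this family. By (ii), a general point of $X^p$ lies in $(W_b)^p$ for some $b\in B$. Therefore
\[
pn\ \le\ \dim B+p(n-c),
\]
and combining this with (iii) we arrive at
\[
pc\ \le\ \dim B\ \le\ c+2k-3 .
\]
Thus $(p-1)c\le 2k-3$, which is the corollary.

If $p=2k-1$, this forces $c=0$. Then $W_b=X$, and so $X$ is $k$-rationally connected. The last assertion of Theorem \ref{Main.Thm} follows from \eqref{CLM.Implication}.
\end{proof}

\begin{remark}[\textbf{Growth before stabilization}]
Write $k_\infty$ for the final value of $\pconngon(X)$. Theorem \ref{Main.Thm} and the theorem of Koll\'ar--Miyaoka--Mori together say that
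\[
\pconngon(X)\ \ge\ \min\Big\{\,k_\infty\ ,\ \frac p2+1\,\Big\}
\]
for every $X$ and every $p\ge2$. Note also that by Lemma \ref{Fibration.Lemma}, the integer $k_\infty$ depends only on the MRC quotient of $X$. \qed
\end{remark}

\begin{remark}[\textbf{Moduli of $k$-gonal curves}]
Fix $k\ge2$, and suppose that $X$ is not swept out by $k$-rationally connected subvarieties of dimension $\ge2$. Then the $W_b$ in Theorem \ref{Structure.Thm} are curves, and a general $C_t$ is a component of one of them. It follows that the curves in any covering family of gonality $\le k$ depend on at most $n+2k-4$ parameters, whatever their genus and degree. For surfaces this is the number $2k-2$ of \cite{CK}. \qed
\end{remark}

\section{Examples and problems}

In this final section we show that Theorem \ref{Main.Thm} cannot be improved by much. We start with the case $k=2$.

\begin{example}[\textbf{Abelian surfaces}]\label{Abelian.Ex}
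Let $X$ be the Jacobian of a curve $C$ of genus two. The difference map $C\times C\to X$ is surjective, so any two points of $X$ lie on a translate of $C$. On the other hand, a classical argument shows that $X$ is not $2$-rationally connected. Indeed, a smooth projective variety $Y$ dominating $X$ carries holomorphic one-forms $\theta_1,\theta_2$ with $\theta_1\wedge\theta_2\ne0$. In particular $Y$ is not rationally connected. If it were a double covering of a rationally connected variety $R$, then both $\theta_i$ would be anti-invariant. Their product would be invariant, and so would give a non-zero holomorphic two-form on a smooth projective model of $R$, which is impossible. Thus three points are needed in Theorem \ref{Main.Thm} when $k=2$, and the bound in Corollary \ref{Codim.Cor} is attained when $p=k=2$. \qed
\end{example}

For hypersurfaces we quote two results. Recall that a finite set satisfies the Cayley--Bacharach condition for a linear series if every member passing through all but one of its points passes through the last.
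\begin{enumerate}
\item[(1)] \cite[Lemma 2.4]{BCD}. If $r$ distinct points of a projective space satisfy the Cayley--Bacharach condition for hypersurfaces of degree $m\ge1$, then $r\ge m+2$. If moreover $r\le 2m+1$, then the points are collinear.
\vspace{4pt}
\item[(2)] \cite[Proposition 3.8]{BDELU}. On a very general hypersurface of degree $d\ge2n$ in $\PP^{n+1}$, every irreducible curve has gonality at least $d-2n+1$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{Hypersurface.Prop}]
For $q\in X$, write $H_q$ for the tangent hyperplane at $q$, and put $D_q=X\cap H_q$.

We start with the upper bounds. Projection from a point of $X$ shows that $X$ is $(d-1)$-rationally connected, so $\pconngon(X)\le d-1$ for all $p$. For general $q$, the only singularity of $D_q$ is an ordinary double point at $q$. Hence $D_q$ is irreducible, and projection from $q$ is a covering $D_q\dra\PP^{n-1}$ of degree $d-2$. Consider the incidence correspondence
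\[
J\ =\ \big\{(q,x_1,\ldots,x_n)\ \big|\ x_i\in D_q\big\}.
\]
It is flat over $X$ with irreducible general fibre, so it is irreducible. Any $n$ points lie on a pencil of hyperplanes, and this pencil meets the dual hypersurface of $X$. So $J$ maps onto $X^n$. Thus $n$ general points of $X$ are general points of a general $D_q$. By \eqref{CLM.Implication}, applied to a smooth model of $D_q$, they lie on a curve of gonality $\le d-2$. (When $n=2$ the curve is $D_q$ itself.)

For the lower bound we argue as in \cite[\S 2]{BCFS}. Let $f:C\to X$ be a general member of a covering family of curves, birational onto its image, and suppose that $C$ has a map to $\PP^1$ of degree $k\le d-2$. We claim that
\[
f(C)\ \subseteq\ H_q \ \text{ for some } q\in X. \tag{*}
\]
The tuples of $n+1$ points lying on some $D_q$ form a family of dimension at most $n+(n+1)(n-1)<n(n+1)$. So (*) shows that such curves cannot pass through $n+1$ general points, which is what we want.

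To prove (*), put $m=d-n-2$, so that $K_X=\OO_X(m)$. Since the curves cover $X$, the divisor class $K_C-f^*K_X$ is effective \cite[\S 1]{BDELU}. The trace to $\PP^1$ of any holomorphic form on $C$ vanishes. Therefore the image $\Gamma_y\subseteq X$ of the fibre over a general point $y\in\PP^1$ consists of $k$ points satisfying the Cayley--Bacharach condition in degree $m$. As $k\le d-2\le2m+1$, it follows from (1) that $k\ge d-n$, and that $\Gamma_y$ spans a line $\ell_y$.

Because $d\ge3n$, (2) shows that $X$ contains no curve of gonality $\le n$. In particular $\ell_y\not\subseteq X$, and we can write
\[
\ell_y\cdot X\ =\ \Gamma_y+E_y ,
\]
where $E_y$ is an effective zero-cycle with $2\le\deg E_y\le n$. If $E_y$ moved with $y$, then the curve $\{(x,y)\mid x\in E_y\}$ would have a component of degree $\le n$ over $\PP^1$ that maps non-trivially to $X$. Its image would have gonality $\le n$, which is excluded. So $E_y=E$ is constant. The lines $\ell_y$ do move, since $f(C)$ is not a line. Hence $E$ is supported at a single point $q$, and every $\ell_y$ meets $X$ at $q$ with multiplicity $\ge2$. Thus $\ell_y\subseteq H_q$, and (*) follows.
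\end{proof}

We close with two questions.

\begin{problem}
Let $P(k)$ be the least number of points for which Theorem \ref{Main.Thm} holds for all $X$. We have seen that $P(2)=3$, and that
\[
\frac k3\ <\ P(k)\ \le\ 2k-1
\]
for all $k\ge2$. Does $P(k)/k$ have a limit, and if so what is it?
\end{problem}

\begin{problem}\label{Two.Point.Problem}
Is there a function $\psi(k)$ such that $X$ is $\psi(k)$-rationally connected whenever two general points of $X$ lie on a curve of gonality $\le k$? In this situation the parameter space $B$ of Theorem \ref{Structure.Thm} has dimension at most $4k-6$, but our argument says nothing about the gonality of the curves that it contains.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AA} D. Arapura and S. Archava, \textit{Kodaira dimension of symmetric powers}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1369--1372.

\bibitem{BCFS} F. Bastianelli, C. Ciliberto, F. Flamini and P. Supino, \textit{Gonality of curves on general hypersurfaces}, J. Math. Pures Appl. \textbf{125} (2019), 94--118.

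\bibitem{BCD} F. Bastianelli, R. Cortini and P. De Poi, \textit{The gonality theorem of Noether for hypersurfaces}, J. Algebraic Geom. \textbf{23} (2014), 313--339.

\bibitem{BDELU} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld and B. Ullery, \textit{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. \textbf{153} (2017), 2368--2393.

\bibitem{BP} F. Bastianelli and N. Picoco, \textit{Covering gonality of symmetric products of curves and Cayley--Bacharach condition on Grassmannians}, arXiv:2208.00990.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \textit{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{CCR} B. Cadorel, F. Campana and E. Rousseau, \textit{Hyperbolicity and specialness of symmetric powers}, arXiv:2007.07572.

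\bibitem{CLM} N. Chen, R. Lazarsfeld and F. Moretti, \textit{Connecting families of curves}, arXiv:2609.20716.

\bibitem{CK} C. Ciliberto and A. L. Knutsen, \textit{On $k$-gonal loci in Severi varieties on general $K3$ surfaces and rational curves on hyperk\"ahler manifolds}, arXiv:1204.4838.

\bibitem{CMP} B. Csajb\'ok, G. Marino and V. Pepe, \textit{On the maximum field of linearity of linear sets}, arXiv:2306.07488.

\bibitem{FKP} F. Flamini, A. L. Knutsen and G. Pacienza, \textit{On families of rational curves in the Hilbert square of a surface}, with an appendix by E. Sernesi, arXiv:0704.1367.

\bibitem{GHS} T. Graber, J. Harris and J. Starr, \textit{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{Knutsen} A. L. Knutsen, \textit{Remarks on families of singular curves with hyperelliptic normalizations}, arXiv:0705.0906.

\bibitem{Kollar} J. Koll\'ar, \textit{Rational Curves on Algebraic Varieties}, Ergeb. Math. Grenzgeb. \textbf{32}, Springer, 1996.

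\bibitem{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \textit{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem{Mumford} D. Mumford, \textit{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.

\end{thebibliography}

\end{document}
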